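\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Row}{Row}

\begin{document}
\title{Uniqueness of the Factors in\\ Nonnegative Tensor Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A best nonnegative rank-$r$ approximation of a nonnegative tensor is known to be almost always unique. We determine exactly when the same holds for its rank-one terms. For every order $d\ge3$, every format, and every $r$ below the maximal nonnegative rank, the terms are almost always unique if and only if $r\le2$. For each $r\ge3$ we construct an open set of positive tensors whose best approximations have infinitely many decompositions. This settles a question left open by Qi, Comon, and Lim, and shows that their affirmative answer for $r=3$ is incorrect. We also prove a corrected statement for $r=3$, and a criterion for all $r$ up to the second largest dimension, in which uniqueness for a general tensor is read off from the zero pattern of the factors.
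\end{abstract}

\section{Introduction}

Nonnegative low-rank approximation is used in spectroscopy, imaging, and latent variable modeling because its rank-one terms can be interpreted, for instance as spectra or as conditional distributions \cite{LC09}. Measured data are not of low rank, so one computes a nearest tensor of nonnegative rank $r$ and interprets the terms of that tensor. For this to be meaningful, the nearest tensor must be unique and so must its decomposition.

Qi, Comon, and Lim proved that the first requirement almost always holds \cite{QCL1}. In a sequel \cite{QCL2} they took up the second. They stated that it also almost always holds for third-order tensors with $r=2$ or $3$, and obtained a conditional result for larger $r$. The general question has remained open; see also \cite{Ahn}.

In this article we answer it for all orders $d\ge3$, all formats, and all ranks. Section~\ref{sec:defn} fixes notation. Section~\ref{sec:known} reviews earlier work and states our main result, Theorem~\ref{thm:main}: the generic uniqueness theorem of \cite{QCL1} extends to the individual terms if and only if $r\le2$. In Section~\ref{sec:unique} we prove the affirmative half, and give conditions on the zeros of the factors that restore uniqueness for larger $r$. In Section~\ref{sec:confine} we reduce the construction of open sets of counterexamples to a problem about exact decompositions. In Section~\ref{sec:nonunique} we solve that problem for every $r\ge3$.

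The counterexamples are positive, stable under perturbation, and of arbitrarily small relative approximation error. Thus neither generic data nor a good fit guarantees that the computed terms are determined by the data.

\section{Nonnegative tensors and optimal decompositions}\label{sec:defn}

Throughout, $d\ge3$ and $n_1\ge\dots\ge n_d\ge2$, and $\RR^{n_1\times\dots\times n_d}$ carries the Hilbert--Schmidt inner product. Let $D_r$ be the set of sums of $r$ nonnegative tensors of rank at most one. It is closed and semialgebraic \cite{LC09,QCL1}, and $\rank_+(T)$ is the least $r$ with $T\in D_r$. The maximal nonnegative rank is
\[
N=n_2n_3\cdots n_d,
\]
and it is attained on an open set \cite{SMS}. So the approximation problem is nontrivial exactly for $1\le r<N$.

\begin{defi}
Let $T\ge0$ with $\rank_+(T)>r$. A \emph{best approximation} of $T$ is a point $X\in D_r$ nearest to $T$. An \emph{optimal decomposition} is an expression
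\[
X=\sum\nolimits_{j=1}^r x_j,\qquad x_j=u_{1,j}\otimes\dots\otimes u_{d,j},
\]
of a best approximation with all $u_{m,j}\ge0$. Two decompositions are the same if they have the same multiset of terms $x_j$. The $m$th \emph{factor matrix} is $A_m=[u_{m,1},\dots,u_{m,r}]$.
\end{defi}

Write $x_j^{m,t}$ for $x_j$ with its $m$th factor replaced by the coordinate vector $e_t$. By \cite[Section~IV]{QCL1}, every best approximation $X$ has $\rank_+(X)=r$, and the residual $R=T-X$ satisfies
\begin{equation}\label{eq:kkt}
\langle R,x_j^{m,t}\rangle\le0,\quad\text{with equality if }u_{m,j}(t)>0.
\end{equation}
In particular, if $T$ is positive then no $A_m$ has a zero row. Indeed, if row $t$ of $A_m$ were zero, the inner product in \eqref{eq:kkt} would equal $\langle T,x_j^{m,t}\rangle>0$.

A multi-index $\alpha=(\alpha_1,\dots,\alpha_d)$ is called a \emph{cell}, $T(\alpha)$ is the entry there, and $\delta_\alpha$ is the corresponding coordinate tensor. A \emph{line}, a \emph{slice}, and a \emph{slab} are sets of cells obtained by fixing $d-1$, $d-2$, and one of the indices, respectively. A tensor \emph{lies in} such a set if it vanishes outside it. We write $\alpha[m\to t]$ for $\alpha$ with its $m$th index changed to $t$. Distances between cells are Hamming distances, cells at distance one are \emph{neighbors}, and a \emph{code} is a set of cells containing no two neighbors.

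If $x$ has rank at most one and $\alpha,\beta$ are at distance $h\ge1$, then
\begin{gather}
x(\alpha)\,x(\beta)=x(\alpha[m\to\beta_m])\,x(\beta[m\to\alpha_m]),\label{eq:swap}\\
x(\beta)\,x(\alpha)^{h-1}=\prod\nolimits_{m:\,\alpha_m\ne\beta_m}x(\alpha[m\to\beta_m]),\label{eq:cross}
\end{gather}
where \eqref{eq:swap} holds for every $m$.

\section{Uniqueness of decompositions and of approximations}\label{sec:known}

For exact decompositions we use the following extension of Kruskal's theorem \cite{Kruskal}, proved in \cite[Theorem~2]{LP}.

\begin{theorem}[Lovitz--Petrov]\label{thm:LP}
Let $x_j=u_{1,j}\otimes\dots\otimes u_{d,j}\ne0$ for $j=1,\dots,r$. Suppose that every $J\subseteq\{1,\dots,r\}$ with $|J|\ge2$ satisfies
\[
2|J|\le1+\sum\nolimits_{m=1}^d\bigl(\dim\operatorname{span}\{u_{m,j}:j\in J\}-1\bigr).
\]
Then $\sum_jx_j$ has no other decomposition into at most $r$ real rank-one terms.
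\end{theorem}

Wang and Yuan \cite{WY1,WY2} give criteria and algorithms that use nonnegativity to certify a given decomposition. Such results do not say which decompositions occur as solutions of an approximation problem. The difficulty is that a best approximation of a general tensor need not be a general point of $D_r$. Here a property holds for a \emph{general} tensor if it holds outside the zero set of some nonzero polynomial. For approximations, the basic result is in \cite[Section~IV]{QCL1}.

\begin{theorem}[Qi--Comon--Lim]\label{thm:QCL}
A general $T\ge0$ with $\rank_+(T)>r$ has a unique best approximation.
\end{theorem}

In \cite[Section~7]{QCL2} it is asserted that the optimal decomposition of a general tensor is also unique when $d=3$, all $n_m\ge3$, and $r\in\{2,3\}$. For larger $r$, uniqueness is obtained there under an identifiability assumption, provided that the best approximation is not on the boundary of $D_r$. The complete answer is as follows.

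\begin{theorem}\label{thm:main}
Let $d\ge3$, $n_1\ge\dots\ge n_d\ge2$, and $1\le r<N$.
\begin{enumerate}[\upshape (i)]
\item If $r\le2$, then a general $T\ge0$ with $\rank_+(T)>r$ has a unique optimal decomposition.
\item If $r\ge3$, then there is a nonempty open set of positive tensors of nonnegative rank greater than $r$, all of whose best approximations have infinitely many nonnegative rank-$r$ decompositions.
\end{enumerate}
\end{theorem}

Part (i) extends the case $r=2$ of \cite{QCL2} to all orders and formats. Part (ii) contradicts the case $r=3$ asserted there. Example~\ref{ex:333} gives the $3\times3\times3$ counterexample, and Theorem~\ref{thm:pattern}(i) gives a corrected statement. Theorem~\ref{thm:QCL} is not affected.

The closest precedent we know for (ii) is the work of Seigal and Mont\'ufar on $2\times2\times2$ tensors. They show that the boundary of $D_3$ consists of tensors with a slice of rank at most one \cite[Proposition~5.1]{SM}. The opposite slice can then be factored freely, and Corollary~\ref{cor:slab} builds on this observation. Tensors supported on codes, which we also use, are a known means of forcing large nonnegative rank; cf.\ \cite{QCL2,SMS}.

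\section{Generic uniqueness of optimal decompositions}\label{sec:unique}

The ordering of the dimensions plays no role in this section. Let $X_{(m)}$ be the $m$th flattening of $X$. Given a decomposition, we have
\[
X_{(m)}=\sum\nolimits_j u_{m,j}k_{m,j}^{\mathsf T},\qquad k_{m,j}=\bigotimes\nolimits_{l\ne m}u_{l,j}.
\]
We need one more construction. Choose two modes, say $1$ and $2$, sets $J_1,J_2$ of $r$ indices in these modes, a third mode $m$, and an index $t$ in it. Let $M(X)$ be the $J_1\times J_2$ submatrix of the sum of all slices of $X$ along modes $1,2$. Let $M'(X)$ be the same sum restricted to slices with $m$th index $t$.

By Theorem~\ref{thm:QCL}, the best approximation $\pi(T)$ is a semialgebraic function of $T$, defined outside a hypersurface. Semialgebraic functions are smooth outside a semialgebraic set of smaller dimension \cite{BCR}. Hence a general $T\ge0$ with $\rank_+(T)>r$ is positive and has a neighborhood on which $\pi$ is smooth and the following integers are constant:
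\begin{enumerate}[\upshape (a)]
\item the rank of each flattening of $\pi(T)$;
\item for each of the finitely many choices above, the number of distinct eigenvalues of $M'M^{-1}$ at $\pi(T)$, taken to be $0$ if $M$ is singular.
\end{enumerate}
We fix such a $T$ for the rest of this section, and put $X=\pi(T)$.

The proofs of generic uniqueness in \cite{FO,QCL1} differentiate the distance function once. The next lemma differentiates it twice.

\begin{lemma}\label{le:tangent}
In any optimal decomposition, if $u_{m,j}(t)>0$, then $v=x_j^{m,t}$ is in the image of the differential $d\pi_T$. Moreover,
\begin{equation}\label{eq:alt}
e_t\in\Col X_{(m)}\quad\text{or}\quad k_{m,j}\in\Row X_{(m)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be the squared distance to $D_r$. Since $f(T')\le\norm{T'-X}^2$ with equality at $T'=T$, we have $\nabla f(T)=2(T-\pi(T))$. The same holds near $T$, so $d\pi_T$ is symmetric. It therefore suffices to show that $v$ is orthogonal to every $H\in\ker d\pi_T$. For such an $H$,
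\[
f(T+sH)=f(T)+2s\langle R,H\rangle+s^2\norm{H}^2+o(s^2).
\]
Fix $\varepsilon\in\RR$. For small $|s|$ we have $X+s\varepsilon v\in D_r$, and $\langle R,v\rangle=0$ by \eqref{eq:kkt}. Thus
\[
f(T+sH)\le f(T)+2s\langle R,H\rangle+s^2\norm{H-\varepsilon v}^2.
\]
So $\norm{H}\le\norm{H-\varepsilon v}$ for every $\varepsilon$, which gives $\langle H,v\rangle=0$.

If a smooth family of matrices $B$ has constant rank, then $\varphi^{\mathsf T}\dot B\psi=0$ for all left and right null vectors $\varphi,\psi$ of $B$. By (a), this applies with $B=X_{(m)}$ and $\dot B=e_tk_{m,j}^{\mathsf T}$, and \eqref{eq:alt} follows.
\end{proof}

\begin{lemma}\label{le:rankone}
If $r\ge2$, then no factor matrix of an optimal decomposition has rank one.
\end{lemma}

\begin{proof}
Suppose $A_m$ has rank one. It has no zero row, so its columns are multiples of a positive vector. As $n_m\ge2$, no $e_t$ is in $\Col X_{(m)}$. By \eqref{eq:alt}, all $k_{m,j}$ lie in the one-dimensional space $\Row X_{(m)}$. Then all terms are proportional, contrary to $\rank_+(X)=r$.
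\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $r=1$ this is Theorem~\ref{thm:QCL}. For $r=2$, all $d\ge3$ factor matrices have rank two by Lemma~\ref{le:rankone}, and Theorem~\ref{thm:LP} applies.
\end{proof}

For larger $r$, two terms lying in the same slice form a matrix factorization, which need not be unique. In the following cases this is the only obstruction.

\begin{theorem}\label{thm:pattern}
Let $T\ge0$ be general with $\rank_+(T)>r$. Suppose that, in some optimal decomposition, no two terms lie in a common slice. Then the optimal decomposition is unique provided that
\begin{enumerate}[\upshape (i)]
\item $r=3$ and all $n_m\ge3$, or
\item two of the factor matrices each have at least $r$ rows free of zeros.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $m$. The tensors $k_{m,1},k_{m,2},k_{m,3}$ are pairwise nonproportional, because $\rank_+(X)=3$. Three such rank-one tensors can be dependent only if they share all factors but one, which Lemma~\ref{le:rankone} excludes. So they are independent, and $\Col X_{(m)}=\Col A_m$.

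Suppose $\sum_j\mu_ju_{m,j}=0$ with $\mu\ne0$, so that $A_m$ has rank two. Every element of $\Row X_{(m)}$ is $\sum_jc_jk_{m,j}$ with $\sum_j\mu_jc_j=0$. Thus $k_{m,j}\notin\Row X_{(m)}$ when $\mu_j\ne0$. For such $j$, \eqref{eq:alt} gives $e_t\in\Col A_m$ whenever $u_{m,j}(t)>0$. Since $A_m$ has at least three rows, none of them zero, $\Col A_m$ is not spanned by coordinate vectors. Hence exactly two $\mu_j$ are nonzero, and the corresponding columns are multiples of one coordinate vector.

It follows that two terms with proportional factors in $d-2$ modes would lie in a common slice. So each pair of terms has independent factors in at least three modes. If $a$ factor matrices have rank three and $b$ have rank two, counting pairs gives $3a+2b\ge9$, and hence $2a+b\ge5$. These are the conditions of Theorem~\ref{thm:LP} for $|J|=2$ and $|J|=3$.

(ii) Call the two modes $1$ and $2$. We first show that $X_{(1)}$ and $X_{(2)}$ have rank $r$. Suppose $\rank X_{(2)}<r$. Then $e_t\notin\Col X_{(2)}$ for some zero-free row $t$ of $A_2$. By \eqref{eq:alt},
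\begin{equation}\label{eq:inrow}
k_{2,j}\in\Row X_{(2)}\quad\text{for all }j.
\end{equation}
So the $k_{2,j}$ are dependent. Hence so are the $u_{1,j}$, and $\rank X_{(1)}<r$. By the same argument with the modes exchanged, $e_s\notin\Col X_{(1)}$ for some zero-free row $s$ of $A_1$, and $\sum_j\mu_jk_{1,j}=0$ for some $\mu\ne0$, say with $\mu_1\ne0$.

For small $\varepsilon\ne0$, replacing each $u_{1,j}$ by $u_{1,j}+\varepsilon\mu_je_s$ gives an optimal decomposition with the same $A_2$. So \eqref{eq:inrow} holds for it too. Subtracting, we get
\[
e_s\otimes u_{3,1}\otimes\dots\otimes u_{d,1}\in\Row X_{(2)}.
\]
But $\Row X_{(2)}\subseteq\Col X_{(1)}\otimes\RR^{n_3\times\dots\times n_d}$, a contradiction. Thus $\rank X_{(2)}=r$, and likewise $\rank X_{(1)}=r$.

Next we use the simultaneous diagonalization of Jennrich and Harshman \cite{Harshman}. Choose $J_1,J_2$ so that the corresponding $r\times r$ submatrices $A$ of $A_1$ and $B$ of $A_2$ are invertible. Scale each $u_{m,j}$ with $m\ge3$ to have coordinate sum one. Suppose that two columns of such an $A_m$ coincide, say $u_{m,1}=u_{m,2}$, and are not coordinate vectors. Choose $t$ with $\theta=u_{m,1}(t)\in(0,1)$. Then
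\[
M=AB^{\mathsf T},\qquad M'=A\operatorname{diag}\bigl(u_{m,j}(t)\bigr)_jB^{\mathsf T}.
\]
For $T'$ near $T$, the matrix $M(\pi(T'))$ is invertible, so the same formulas show that $M'M^{-1}$ is diagonalizable at $\pi(T')$. By (b), $\theta$ continues to an eigenvalue $\theta(T')$ of constant multiplicity. It is smooth, being a simple root of a derivative of the characteristic polynomial. Hence $M'-\theta M$ has constant rank near $T$.

By Lemma~\ref{le:tangent} we may differentiate along a direction that $d\pi_T$ sends to $x_1^{m,t}$. Then $\dot M=\dot M'=ab^{\mathsf T}$, where $a,b$ are the first columns of $A,B$. For $j=1,2$, the $j$th rows $\varphi_j^{\mathsf T}$ of $A^{-1}$ and $\psi_j^{\mathsf T}$ of $B^{-1}$ give left and right null vectors of $M'-\theta M$. Therefore
\[
\varphi_j^{\mathsf T}\bigl((1-\theta)ab^{\mathsf T}-\dot\theta M\bigr)\psi_j=0.
\]
For $j=2$ this says $\dot\theta=0$, and for $j=1$ it says $\dot\theta=1-\theta$, a contradiction.

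So equal columns of $A_m$, $m\ge3$, are coordinate vectors. As no two terms lie in a common slice, each pair has independent factors in some mode $m\ge3$. The right side of the inequality in Theorem~\ref{thm:LP} is then at least $1+2(|J|-1)+1=2|J|$.
\end{proof}

A positive term lies in no slice, so we obtain the following.

\begin{cor}
Let $r$ be at most the second largest dimension, and let $T\ge0$ be general with $\rank_+(T)>r$. If some optimal decomposition of $T$ has positive factors, then it is the only optimal decomposition.
\end{cor}

\section{Confining terms to lines and slabs}\label{sec:confine}

Suppose we make the entries of a tensor very large on a code $P$. Each of these entries then takes up one term. That term can also supply any nonnegative amounts at the neighboring cells, at negligible cost. The remaining terms face the following problem.

\begin{defi}
Let $P$ be a nonempty code, $S\ge0$ a tensor, and $g\ge1$. Let $Y$ be the set of neighbors of cells of $P$, and $U$ the set of cells outside $P\cup Y$. A \emph{cover} for $(P,S,g)$ is a tensor $W\in D_g$ with
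\[
W=S\ \text{on }U,\qquad W\le S\ \text{on }Y.
\]
\end{defi}

\begin{lemma}\label{le:limit}
Consider a sequence of sums of a fixed number of nonnegative terms of rank at most one, and suppose it is bounded outside $P$. Along a subsequence, each term $x$ either converges or \emph{escapes} at exactly one $p\in P$. The latter means that $x(p)\to\infty$, that $x/x(p)\to\delta_p$, and that $x\to0$ at all cells at distance at least two from $p$. Moreover, outside $P$ the sums converge to $W+E$, where $W$ is the sum of the limits of the convergent terms, $E\ge0$, and $E=0$ on $U$.
\end{lemma}

\begin{proof}
By nonnegativity each term is bounded outside $P$, so we may assume that it converges there. If it is unbounded, we may assume $x(p)\to\infty$ for some $p\in P$. The neighbors of $p$ are outside $P$, so \eqref{eq:cross} with $\alpha=p$ gives the assertions.
\end{proof}

\begin{proposition}\label{prop:confine}
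Suppose that $(P,S,g)$ has a cover, and that every cover is positive on a nonempty set $Z\subseteq Y$. Let $r=|P|+g$. Then there is a nonempty open set $\Omega$ of positive tensors of nonnegative rank greater than $r$ with the following property. Every optimal decomposition of every $T\in\Omega$ has distinct terms $x^p$, $p\in P$, such that $x^p(p)>0$ and
\[
x^p(y)=0\quad\text{for all neighbors }y\in Z\text{ of }p.
\]
Suppose in addition that $z\in Y\setminus Z$ and that every cover has $W(z)<S(z)$. Then we can also require that $x^p(z)>0$ for some neighbor $p\in P$ of $z$.
\end{proposition}

\begin{proof}
\emph{Step 1: forcing a negative residual on $Z$.}
For $\sigma$ in $Q=\prod_{y\in Z}[0,S(y)]$, let $S^\sigma$ be $S$ with its entries on $Z$ replaced by $\sigma$. For $W\in D_g$ put
\[
\Phi(\sigma,W)=\sum_{U}(W-S)^2+\sum_{Y}(W-S^\sigma)_+^2,
\]
where $a_+=\max(a,0)$. Take a sequence on which $\Phi$ is bounded and $\sigma$ converges. At the tensor $W\in D_g$ supplied by Lemma~\ref{le:limit}, $\Phi$ is at most its lower limit along the subsequence. Hence all minima below are attained.

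If $\Phi(\sigma,W)=0$, then $W$ is a cover with $W\le\sigma$ on $Z$. So the minimum $c$ of $\Phi$ subject to $\prod_y\sigma_y=0$ is positive. For $\eta>0$, consider the problem of minimizing
\begin{equation}\label{eq:penalty}
\Phi(\sigma,W)+\eta\prod\nolimits_{y\in Z}\sigma_y\quad\text{over }Q\times D_g.
\end{equation}
A cover exists, so the minimum is at most $\eta\prod_yS(y)$. This is less than $c$ for small $\eta$, and then every minimizer has all $\sigma_y>0$. Since $\sigma_y$ can be decreased, the partial derivative of \eqref{eq:penalty} with respect to it is nonpositive. That is,
\[
2(W(y)-\sigma_y)_+\ge\eta\prod\nolimits_{y'\ne y}\sigma_{y'}>0.
\]
Thus every minimizer satisfies
\begin{equation}\label{eq:over}
W(y)>\sigma_y\quad\text{for all }y\in Z.
\end{equation}

Under the additional hypothesis, every minimizer also satisfies
\begin{equation}\label{eq:slack}
W(z)<S(z)
\end{equation}
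once $\eta$ is small. Otherwise take minimizers violating \eqref{eq:slack} as $\eta\to0$. Then $\Phi\to0$, so Lemma~\ref{le:limit} yields a cover $W$. If no term escapes, then $W(z)\ge S(z)$. If some term escapes, then $W\in D_{g-1}$, and adding a multiple of $\delta_z$ gives a cover equal to $S(z)$ at $z$. Both cases contradict the hypothesis.

Fix such an $\eta$ and the component $\sigma$ of a minimizer, and put $\phi=\min_W\Phi(\sigma,W)$. For any $W$ attaining $\phi$, the pair $(\sigma,W)$ minimizes \eqref{eq:penalty}. So $W$ satisfies \eqref{eq:over}, and \eqref{eq:slack} when it applies.

\emph{Step 2: inserting the large entries.}
Let $T_L$ be $S^\sigma$ with all entries on $P$ replaced by $L$. Let $\Omega_L$ be the set of positive tensors at distance less than $1/L$ from $T_L$. It is open and nonempty. We claim that $\Omega_L$ has the required properties for all large $L$. Take any sequence $L\to\infty$, tensors $T\in\Omega_L$, and nearest points $X\in D_r$ written as sums of $r$ terms. It suffices to verify the conclusions along a subsequence.

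First we bound $R=T-X$. Let $W$ attain $\phi$, and assign each $y\in Y$ to one of its neighbors in $P$. For $p\in P$, there is a nonnegative rank-one tensor with value $L-W(p)$ at $p$, value $(S^\sigma-W)_+(y)$ at each $y$ assigned to $p$, and value zero at the other neighbors of $p$. By \eqref{eq:cross} its other entries are $O(1/L)$. Adding these $|P|$ tensors to $W$ shows that
\begin{equation}\label{eq:upper}
\limsup\norm{R}^2\le\phi.
\end{equation}

In particular $X$ is bounded outside $P$ and tends to infinity on $P$. Apply Lemma~\ref{le:limit} to $X$, and now let $W$ and $E$ be the tensors it supplies. At least one term escapes at each $p\in P$, so $W\in D_g$. Since $E\ge0$,
\[
(S^\sigma-W-E)^2\ge(W-S^\sigma)_+^2\quad\text{on }Y.
\]
Hence $\liminf\norm{R}^2\ge\Phi(\sigma,W)\ge\phi$. By \eqref{eq:upper}, $W$ attains $\phi$ and the last display is an equality at each cell. Now \eqref{eq:over} gives $\lim R(y)<0$ for all $y\in Z$. In particular $R\ne0$, so $\rank_+(T)>r$. When \eqref{eq:slack} applies, it gives $E(z)=S(z)-W(z)>0$.

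Let $x$ be any term escaping at $p$, and let $y=p[m\to t]\in Z$. Write $x=\lambda\,v_1\otimes\dots\otimes v_d$ with $v_l(p_l)=1$, so that $v_l\to e_{p_l}$ for each $l$. As $R$ is bounded,
\[
\langle R,v_1\otimes\dots\otimes e_t\otimes\dots\otimes v_d\rangle\to\lim R(y)<0,
\]
with $e_t$ in position $m$. By \eqref{eq:kkt}, $v_m(t)=0$ for large $L$, and so $x(y)=0$. Thus any term escaping at $p$ can serve as $x^p$. Finally, if $E(z)>0$, then some escaping term has a positive limit at $z$. It must escape at a neighbor $p$ of $z$, and we choose it as $x^p$.
\end{proof}

By \eqref{eq:upper}, the relative error $\norm{R}/\norm{T}$ on $\Omega_L$ tends to zero as $L\to\infty$. Let us say that \emph{uniqueness fails at rank $r$} if the conclusion of Theorem~\ref{thm:main}(ii) holds for this $r$. Proposition~\ref{prop:confine} gives two ways to prove this.

\begin{cor}[Crossing lines]\label{cor:lines}
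Assume all hypotheses of Proposition~\ref{prop:confine}, including those on $z$. Suppose that $z$ has at least two neighbors in $P$. Suppose also that, for each such neighbor $p$, the set $Z$ contains all neighbors of $p$ off the line through $p$ and $z$. Then uniqueness fails at rank $|P|+g$.
\end{cor}

\begin{proof}
For each neighbor $p\in P$ of $z$, the term $x^p$ lies in the line through $p$ and $z$. One of these terms has $x^p(z)>0$; let $x^q$ be another. A nonzero tensor lying in a line has rank one. So we may replace $x^p,x^q$ by $x^p-s\delta_z$, $x^q+s\delta_z$ for any $s\in[0,x^p(z)]$.
\end{proof}

\begin{cor}[A full slab]\label{cor:slab}
Let $n_d=2$, with indices $0,1$ in mode $d$. Suppose that $P$ has $N/2$ cells in the slab $\alpha_d=1$, that $(P,S,g)$ has a cover, and that every cover is positive on the slab $\alpha_d=0$. Then uniqueness fails at rank $|P|+g$.
\end{cor}

\begin{proof}
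Let $Z$ consist of the cells $p[d\to0]$ with $p\in P$ and $p_d=1$. For $T\in\Omega$, any optimal decomposition of a best approximation $X$ has $N/2$ terms lying in the slab $\alpha_d=1$. Delete them, and set the other terms to zero on that slab. Then add the restrictions of $T$ to the $N/2$ lines along mode $1$ in that slab.

The result is in $D_r$, agrees with $X$ where $\alpha_d=0$, and agrees with $T$ where $\alpha_d=1$. By optimality it equals $X$. Two of the new terms have the form $a\otimes e\otimes c$ and $a'\otimes e'\otimes c$, with $a,a'$ positive and $e\ne e'$ coordinate vectors. For every small $s>0$ they can be replaced by $(a-sa')\otimes e\otimes c$ and $a'\otimes(se+e')\otimes c$.
\end{proof}

\section{Nonuniqueness for rank three and higher}\label{sec:nonunique}

Put $n=n_2$. We first take $g=1$, which handles all but the largest ranks. Index mode $m$ by $0,\dots,n_m-1$, and let
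\[
C_0=\{\alpha:\alpha_1<n,\ \alpha_1+\dots+\alpha_d\equiv0\bmod n\}.
\]
This is a code with $N$ cells. Note that if $P\subseteq C_0$ and $u\in C_0\setminus P$, then $U$ contains $u$ and all cells $u[1\to t]$ with $t\ge n$.

\begin{lemma}\label{le:single}
Let $U_0\subseteq C_0$. Suppose that every index less than $n$ of every mode occurs in a cell of $U_0$, and that $C_0\setminus U_0$ contains two cells $p,q$ at distance two. Then uniqueness fails at every rank $r$ with $3\le r\le N-|U_0|+1$.
\end{lemma}

\begin{proof}
Choose $P\subseteq C_0\setminus U_0$ containing $p,q$, with $|P|=r-1$. Let $z$ be a common neighbor of $p$ and $q$. Let $g=1$, $S(z)=2$, and $S=1$ elsewhere. The all-ones tensor is a cover.

Every index of every mode occurs in $U$. A cover $W$ has rank one and equals $1$ on $U$, so it is positive everywhere. Let $m$ be the mode with $p_m\ne z_m$, and take $u\in U$ with $u_m=p_m$. As $u\ne p$, the distance from $u$ to $z$ is at least two. So the neighbors of $u$ are outside $P\cup\{z\}$, and \eqref{eq:cross} with $\alpha=u$, $\beta=z$ gives $W(z)\le1<S(z)$. Now apply Corollary~\ref{cor:lines} with $Z=Y\setminus\{z\}$.
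\end{proof}

\begin{example}\label{ex:333}
In format $3\times3\times3$, take $P=\{(0,0,0),(1,1,0)\}$ and $z=(0,1,0)$. Then $U$ contains $(2,2,0)$, $(0,1,1)$, and $(1,0,2)$, in which all indices occur, so the preceding argument applies with $r=3$. On an open set of positive tensors, every best approximation therefore has the form
\[
x+(\lambda\,e_0\otimes e_0+\mu\,e_0\otimes e_1+\nu\,e_1\otimes e_1)\otimes e_0,
\]
with $x$ nonnegative of rank one and $\lambda,\mu,\nu>0$. The entry $\mu$ can be divided at will between the row and the column that contain it.
\end{example}

\begin{proposition}\label{prop:low}
Uniqueness fails at rank $r$ in each of the following cases:
\begin{enumerate}[\upshape (i)]
\item $n=2$ and $3\le r<N$;
\item $n\ge3$ and $3\le r\le N-n-n_3+2$;
\item $d=3$, $n_3=2$, and $r=n+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We use Lemma~\ref{le:single} with $p=110\cdots0$ and $q=1010\cdots0$. For even $d$, take $U_0=\{0\cdots0,\,1\cdots1\}$, which gives all $r\le N-1$. For odd $d\ge5$, take $U_0=\{0\cdots0,\,01\cdots1,\,101\cdots1\}$, which gives $r\le N-2$.

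There remains $r=N-1$ for odd $d\ge3$. Take $P=C_0\setminus\{0\cdots0,\,1\cdots10\}$, $g=1$, and $S$ identically $1$. Every index of the first $d-1$ modes occurs in a cell of $U$ with $\alpha_d=0$. So every cover is positive on that slab, and Corollary~\ref{cor:slab} applies.

(ii) Let $U_0$ consist of the $n$ cells of $C_0$ with $\alpha_3=\dots=\alpha_d=0$ and, for each $t=1,\dots,n_3-1$, one cell of $C_0$ with $\alpha_m=\min(t,n_m-1)$ for all $m\ge3$. Then $|U_0|=n+n_3-1$. The slice $\alpha_3=\dots=\alpha_d=1$ contains $n-1\ge2$ cells of $C_0\setminus U_0$, and any two of them can serve as $p,q$ in Lemma~\ref{le:single}.

(iii) Take $P=\{\alpha\in C_0:\alpha_3=1\}$, $g=1$, and $S$ identically $1$. Corollary~\ref{cor:slab} applies as in (i).
\end{proof}

For $r$ close to $N$, too few cells are left in $U$ to force a single term to be positive everywhere. Instead we use many terms, each of which must contribute to one common cell. Let $n\ge3$, and assume for the moment that $n_1=n$.

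\emph{The code.} Let $k$ be the larger of $3$ and $\max\{m:n_m=n\}$. For $m\le k$, index mode $m$ by $\ZZ/n\ZZ$. The one exception is $k=3$, $n_3<n$, where we index mode $3$ by a subset containing $0$ and $-1$. For $m>k$ we have $n_m\le n-1$, and we use the indices $0,\dots,n_m-1$.

For $\beta=(\beta_{k+1},\dots,\beta_d)\ne0$, let $\kappa(\beta)\in\{1,\dots,n-1\}$ be congruent to $\sum_m\beta_m$ modulo $n-1$. Put $\kappa(0)=0$, and take $\kappa=0$ if $k=d$. Neighboring tuples have different values of $\kappa$ modulo $n$. Therefore
\[
C=\{\alpha:\alpha_1+\dots+\alpha_k+\kappa(\alpha_{k+1},\dots,\alpha_d)\equiv0\bmod n\}
\]
is a code with $N$ cells. It contains $\zero=(0,\dots,0)$. The \emph{support} of a cell $\alpha$ is $\{m:\alpha_m\ne0\}$, and $|\alpha|$ denotes its size.

\emph{The crossing cell.} Choose nonzero $z_3,\dots,z_k\in\ZZ/n\ZZ$ with sum $-1$, which is possible as $n\ge3$. Put
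\[
z=(1,1,z_3,\dots,z_k,0,\dots,0).
\]
Let $K=\{m\le k:z_m=1\}$, and let $p^m=z[m\to0]\in C$ for $m\in K$. Then $1,2\in K$, and every mode in $K$ is indexed by all of $\ZZ/n\ZZ$. For $m>k$ and $1\le t\le n-2$ we have $\kappa(te_m)=t\not\equiv-1\bmod n$. So $z$ has no neighbor in $C$ along a mode $m>k$. Its neighbors in $C$ other than the $p^m$ thus have support $\{1,\dots,k\}$.

\emph{The boxes.} Let $G\subseteq C$ consist of:
\begin{itemize}
\item all cells of $C$ with support $\{1,\dots,k\}$;
\item if $k<d$, for each $m\in K$ and each $\beta$ with no zero coordinate, the cell obtained from $p^m$ by putting $-\kappa(\beta)$ in mode $m$ and $\beta$ in the last $d-k$ modes;
\item the two cells $(1,-1,0,\dots,0)$ and $(-1,1,0,\dots,0)$.
\end{itemize}
For $s\in G$, let $B(s)=\prod_m\{0,s_m\}$. Call $s[m\to0]$, for $s_m\ne0$, an \emph{inner neighbor} of $s$.

\begin{lemma}\label{le:boxes}
The following hold.
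\begin{enumerate}[\upshape (i)]
\item For $m\in K$, each neighbor $y=p^m[l\to t]$ of $p^m$ with $l\ne m$ belongs to some $B(s)$.
\item No cell is an inner neighbor of two cells of $G$, and $z$ is an inner neighbor of none.
\item If two cells of $G$ are neighbors of $z$, then their other common neighbor belongs to no $B(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $l>k$, use a cell of the second kind with $\beta_l=t$. Let $l\le k$ and $t\ne0$. Since $y\notin C$, changing $y_m=0$ to a suitable nonzero value gives a cell $s$ of the first kind, and $y\in B(s)$. If $l\le k$, $t=0$, and $n_l\ge3$, use the box just found for $p^m[l\to t']$, where $t'\notin\{0,z_l\}$. In the remaining case $l=k=3$, $n_3=2$, and $y$ is $(0,1,0,\dots,0)$ or $(1,0,\dots,0)$. A cell of the third kind then works.

(ii) The supports of the cells of $G$ are initial segments of $\{1,\dots,d\}$. Two such cells with a common inner neighbor have supports of equal size, hence equal supports. They then differ in at most one mode, so they coincide. If $z$ were an inner neighbor of $s$, then $s$ would be a neighbor of $z$ along a mode $m>k$, which we have excluded.

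(iii) The cell in question has support $\{1,\dots,k\}$, is not in $C$, and is at distance two from $z$. Each box contains at most one cell with this support. For boxes of the first kind that cell is in $C$. For the second kind it is within distance one of $z$. For the third kind there is none.
\end{proof}

Let $g=|G|$ and let $\Lambda$ be large. For $s\in G$, the tensor equal to $\Lambda^{|\alpha|/|s|}$ at $\alpha\in B(s)$ and zero elsewhere has rank one. Let $S_0\in D_g$ be the sum of these tensors. Then $S_0(\zero)=g$, and as $\Lambda\to\infty$,
\begin{align}
S_0(s)&=(1+o(1))\Lambda&&\text{for }s\in G,\notag\\
S_0(\alpha)&=O(\Lambda^{1-1/d})&&\text{for }\alpha\notin G,\label{eq:sizes}\\
S_0(y)&=(1+o(1))\Lambda^{1-1/|s|}&&\text{for inner neighbors }y\text{ of }s.\notag
\end{align}
For the last estimate, suppose $y\in B(s')$ with $s'\ne s$. Then $y\ne s'$ because $y\notin C$, and Lemma~\ref{le:boxes}(ii) gives $|s'|\ge|y|+2>|s|$. So the contribution of $s'$ is of lower order.

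\begin{lemma}\label{le:star}
For all sufficiently large $\Lambda$ there is a constant $\Gamma$ with the following property. If $W\in D_g$ satisfies $W=S_0$ on $G\cup\{\zero\}$ and $W\le S_0$ outside $C\cup\{z\}$, then $W$ is positive on every $B(s)$, and $W(z)\le\Gamma$.
\end{lemma}

\begin{proof}
Write $W$ as a sum of $g$ terms. All estimates below are uniform in $W$. For any term $x$ and distinct $s,s'\in G$, we claim that
\begin{equation}\label{eq:sep}
x(s)\,x(s')=O(\Lambda^{2-2/d}).
\end{equation}
Apply \eqref{eq:swap} in a mode where $s$ and $s'$ differ. The two cells on the right side are neighbors of $s$ and $s'$, so they are outside $C$. If neither is $z$, then \eqref{eq:sizes} gives the claim. When $s,s'$ are at distance at least three, we can choose the mode so that this is so, since each of the two cells equals $z$ for at most one choice. When they are at distance two and one of the cells is $z$, the term $x$ vanishes at the other by Lemma~\ref{le:boxes}(iii). This proves \eqref{eq:sep}.

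For each $s\in G$, some term $x_s$ has $x_s(s)\ge\Lambda/g$. By \eqref{eq:sep}, $x_s(s')=o(\Lambda)$ for $s'\ne s$. Hence the $x_s$ are distinct, they are all the terms of $W$, and $x_s(s)=(1+o(1))\Lambda$. The inner neighbors of $s$ lie outside $C\cup\{z\}$. So \eqref{eq:cross} and \eqref{eq:sizes} give
\[
x_s(\zero)\le(1+o(1))\frac{(\Lambda^{1-1/|s|})^{|s|}}{\Lambda^{|s|-1}}=1+o(1).
\]
These $g$ numbers sum to $g$, so each is at least $1/2$ for large $\Lambda$. Being positive at $\zero$ and at $s$, the term $x_s$ is positive on $B(s)$. Finally, \eqref{eq:cross} with $\alpha=\zero$ and $\beta=z$ gives
\[
x_s(z)\le2^{k-1}\prod\nolimits_{m=1}^kS_0(\zero[m\to z_m]),
\]
and summing over $s$ gives $\Gamma$.
\end{proof}

\begin{proposition}\label{prop:high}
Let $n_1\ge n\ge3$. Uniqueness fails at every rank $r$ with $N-n-n_3+3\le r<N$, except possibly when $d=3$, $n_3=2$, and $r=n+1$.
\end{proposition}

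\begin{proof}
First let $n_1=n$. Fix $\Lambda,\Gamma$ as in Lemma~\ref{le:star}. Let $S$ equal $S_0$, except that $S(z)=S_0(z)+\Gamma+1$. Choose any $P$ with
\[
\{p^m:m\in K\}\subseteq P\subseteq C\setminus(G\cup\{\zero\}).
\]
The neighbors of $z$ in $P$ are exactly the $p^m$, and $G\cup\{\zero\}\subseteq U$. The tensor $S_0$ is a cover, and every cover satisfies the hypotheses of Lemma~\ref{le:star}. Let $Z$ be the set of cells in Lemma~\ref{le:boxes}(i). Corollary~\ref{cor:lines} shows that uniqueness fails at rank $|P|+g$.

If $n_1>n$, add $n_1-n$ new indices to mode $1$. Extend $S$ and $S_0$ by copying the slab $\alpha_1=0$ to each new index $\iota$, and keep $P,G,z$ unchanged. Then $S_0$ is still a cover, and $\zero[1\to\iota]\in U$. Lemma~\ref{le:star} applies to the restriction of any cover to the original cells. It also applies to the restriction in which $\iota$ replaces the index $0$ of mode $1$. For $m\in K\setminus\{1\}$, the cell $p^m[1\to0]$ belongs to a box, so every cover is positive at $p^m[1\to\iota]$. We add these cells to $Z$, and Corollary~\ref{cor:lines} applies again.

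It remains to count. Let $\rho$ be the number of cells of $C$ other than $\zero$, the $p^m$, and the cells of $G$. As $P$ varies, $|P|+g$ takes every value from $N-1-\rho$ to $N-1$. So we need $\rho\ge n+n_3-4$.

Among the cells counted by $\rho$ are the $n-3$ cells $(i,-i,0,\dots,0)$ with $i\ne0,\pm1$. So are the $n_3\cdots n_d-2$ cells of $C\setminus\{\zero,p^1\}$ with $\alpha_1=0$. For $d\ge4$ this suffices, as $n_3\cdots n_d\ge n_3+1$. For $d=3$ we also have the $n_3-2$ cells of $C\setminus\{\zero,p^2\}$ with $\alpha_2=0$, so $\rho\ge n+2n_3-7$. This suffices if $n_3\ge3$. If $n_3=2$, it misses only the smallest rank in the stated range, which is $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For $n=2$, use Proposition~\ref{prop:low}(i). For $n\ge3$, Proposition~\ref{prop:low}(ii) and Proposition~\ref{prop:high} together give every $r$ with $3\le r<N$, apart from the one exception covered by Proposition~\ref{prop:low}(iii).
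\end{proof}

\end{document}
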